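\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.9cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\SFH}{\mathrm{SFH}}
\newcommand{\HF}{\widehat{HF}}

\title{Two Dehn fillings: a short proof of Massot's theorem\\
on vanishing contact invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Massot proved that every Seifert manifold whose base has genus at least three
carries infinitely many isotopy classes of universally tight, torsion free
contact structures whose Ozsv\'ath--Szab\'o invariant over $\Z$ vanishes.
We give a short proof. The invariant comes from a group generated by two
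elements. Two Dehn fillings together are injective on this group, and each of
them makes the contact structure overtwisted. The remaining assertions follow
from one elementary lemma about embeddings in the standard contact $3$-torus.
\end{abstract}

\section{Introduction}

Contact structures are positive and cooriented. As in \cite{Massot}, Seifert
manifolds are closed and oriented, with oriented base orbifold. A contact
manifold is \emph{torsion free} if it contains no copy of the layer
\[
\bigl(T^2\times[0,1],\ \ker(\cos 2\pi z\,dx-\sin 2\pi z\,dy)\bigr).
\]
All Floer groups have integer coefficients. Ghiggini, Honda and Van
Horn-Morris \cite{GHV} showed that such a layer forces the
Ozsv\'ath--Szab\'o invariant $c(\xi)$ to vanish. Massot showed that the
converse fails.

\begin{theorem}[Massot \cite{Massot}]
Every Seifert manifold $V$ whose base has genus at least three carries
infinitely many explicit isotopy classes of universally tight, torsion free
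contact structures $\xi$ with $c(\xi)=0$ in $\HF(-V;\Z)$.
\end{theorem}

\paragraph{Previous proofs.}
Honda, Kazez and Mati\'c \cite{HKMglue} proved, over $\Z/2$, that the sutured
invariant of an $S^1$-invariant contact structure vanishes when its dividing
set isolates a region from the boundary. Massot proved this over $\Z$. His route
to the theorem above starts from the bypass relation on a disc, passes through a
relation on an annulus and another on a punctured torus, and ends by determining
a relative sign. The geometric assertions come from his extension to Seifert
manifolds of Giroux's classification on circle bundles \cite{Giroux01}, and from
the classification on thickened tori.

Mathews \cite{Mathews} reproved the vanishing by signed computations in sutured
TQFT, again going from discs to annuli to punctured tori. Wendl \cite{Wendl}
proved a related vanishing theorem in embedded contact homology, which reaches
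Heegaard Floer homology through the isomorphism between the two theories.

The shortest vanishing argument we can extract from these papers has three
stages: prove the bypass relation; prove vanishing for Giroux torsion, with its
sign; and use the relation to reduce an isolated pair of pants to torsion. The
last stage is an induction step in \cite{HKMglue,Massot}.

\paragraph{What is new.}
The theorem and the type of example are Massot's. The proof is simpler in two
ways.
\begin{enumerate}
\item The vanishing takes a single stage (Proposition~\ref{vanish}). We work on
(pair of pants)${}\times S^1$, and on two of the boundary tori we choose sutures
\emph{transverse} to the fibres. With this choice the contact class lies in a
summand on which the two Dehn filling maps are jointly injective. Both maps kill
the class because the fillings are overtwisted. We need no bypass relation, no
vanishing theorem for Giroux torsion, no twisted coefficients, and no
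computation of a sign or a differential.
\item The embedding lemma that produces the two fillings (Lemma~\ref{embed})
also gives universal tightness, absence of torsion and non-isotopy. It replaces
the classification of contact structures on circle bundles and Seifert
manifolds.
\end{enumerate}
Several ideas are borrowed. Testing three contact classes in a rank two group
against gluing maps is how linear relations are found in \cite{HKMglue,Massot}.
Lemma~\ref{extend} is a relative form of Lutz's construction \cite{Lutz}. The use
of annular covers to control torsion is due to Giroux, as reported in
\cite{Massot}. No result of \cite{Massot} is used.

\section{Standard facts}

Besides basic convex surface theory \cite{Giroux91} and the topology of Seifert
manifolds \cite{Scott,Thurston}, we use the following.

\begin{itemize}
\item[(A)] \emph{Giroux's criterion} \cite{Giroux01,Honda}. A contact manifold is
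overtwisted if it contains a convex torus with a dividing curve that bounds a
disc in the torus.

\item[(B)] A tight contact manifold contains no Legendrian unknot with $tb=0$
\cite{Eliashberg}. Hence, if a torus in it has nonsingular characteristic
foliation, no closed leaf bounds a compressing disc. Indeed, the contact, torus
and disc framings of such a leaf would agree.

\item[(C)] Let $S^1=\R/2\pi\Z$. The \emph{standard torus} is $T^3=T^2\times S^1$
with
\[
\zeta=\ker(\sin x\,d\theta-\cos x\,dy).
\]
It is the unit cotangent bundle of a flat torus, so it is Stein fillable. It is
universally tight \cite{Bennequin} and torsion free \cite{Giroux00,Gay}. The
class $c(\zeta)$ has infinite order, since it is nonzero \cite{OScontact} and
$\HF(T^3)\cong\Z^6$ \cite{OSabs}.

\item[(D)] The group $\SFH(-N,-\gamma)$ of a balanced sutured manifold is the
homology of a complex freely generated by the generators of an admissible
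Heegaard diagram. The complex splits over relative Spin$^c$ structures
\cite{Juhasz}. A contact structure $\sigma$ on $N$ with convex boundary divided
by $\gamma$ has a class $c(\sigma)\in\SFH(-N,-\gamma)$, defined up to sign. The
Spin$^c$ summand containing it is determined by the homotopy class of the plane
field $\sigma$ relative to $\partial N$ (\cite{HKMclass}; see also
\cite[\S\S2.7--2.8]{KM}). Overtwisted structures, closed or not, have zero class
\cite{OScontact,HKMclass}.

\item[(E)] \emph{Gluing} \cite[Theorem 1.1]{HKMglue}. Let $N$ lie in a closed
connected $3$-manifold $Y$, and let $\eta$ be a contact structure on
$Y\setminus\operatorname{int}N$ with convex boundary divided by $\gamma$. There
is a homomorphism
\[
\Phi_\eta:\SFH(-N,-\gamma)\to\HF(-Y),\qquad
\Phi_\eta(c(\sigma))=\pm c(\sigma\cup\eta)\ \text{ for all }\sigma .
\]
(When $Y\setminus N$ is disconnected, the target in \cite{HKMglue} has extra
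tensor factors $\HF(S^1\times S^2)\cong\Z^2$, and contact classes are tensored
with a fixed basis vector of each. We compose with functionals sending these
vectors to $1$.)
\end{itemize}

\section{Invariant contact forms}

An $S^1$-invariant $1$-form on $S\times S^1$ is $\alpha=u\,d\theta+\beta$, where
$u$ is a function and $\beta$ a $1$-form on the oriented surface $S$. It is a
contact form exactly when
\begin{equation}\label{contact}
u\,d\beta+\beta\wedge du>0 .
\end{equation}
Each $S\times\{\theta\}$ is then convex, with \emph{dividing set}
$\Gamma=u^{-1}(0)$. Along $\Gamma$, condition \eqref{contact} says
$\beta\wedge du>0$. Away from $\Gamma$ it says $d(\beta/u)>0$, because its left
side is $u^2\,d(\beta/u)$.

These formulas apply locally on a Seifert manifold, with $\partial_\theta$ the
generator of the circle action and $u=\alpha(\partial_\theta)$. Condition
\eqref{contact} is convex in $\beta$. So, by Gray's theorem, two invariant
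contact forms with the same $u$ on a closed manifold define isotopic contact
structures.

\begin{lemma}\label{extend}
Let $\pi:M\to S$ be an oriented Seifert fibration over a compact connected
oriented orbifold. Let $K\subset S$ be a nonempty compact subsurface that is a
neighbourhood of $\partial S$ and of the cone points. Let $u:S\to\R$ have $0$ as
a regular value, and suppose that $\Gamma=u^{-1}(0)$ is transverse to
$\partial K$ and meets every component of $S\setminus K$. Then any invariant
contact form on $\pi^{-1}(K)$ with $\alpha(\partial_\theta)=u$ extends to such a
form on $M$.
\end{lemma}

\begin{proof}
The fibration is a product over the closure of $S\setminus K$, so we only have
to extend $\beta$. A partition of unity gives an extension with
$\beta\wedge du>0$ along $\Gamma$. Then \eqref{contact} holds near
$K\cup\Gamma$.

Let $U$ be a component of $S\setminus(K\cup\Gamma)$. On $U$, the form
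$\omega=d(\beta/u)$ is positive outside a compact set. By hypothesis $U$ is
adjacent to an arc of $\Gamma$, where $\omega$ grows like $u^{-2}$. Hence
$\int_U\omega=+\infty$. We can therefore choose a compactly supported
$\rho:U\to[0,1]$, equal to $1$ wherever $\omega\le0$, with $\int\rho\,\omega>0$.
Choose an area form $\Omega$ with $\int\rho\,\Omega=\int\rho\,\omega$. Then
$\rho(\Omega-\omega)=d\lambda$ for some $\lambda$ with compact support in $U$.
Replacing $\beta$ by $\beta+u\lambda$ replaces $\omega$ by
$(1-\rho)\omega+\rho\,\Omega>0$. Do this for each $U$.
\end{proof}

Call an arc in an annulus \emph{crossing} if it joins the two boundary circles.

\begin{lemma}\label{embed}
Let $A$ be a compact disc or annulus, and let $\alpha$ be an invariant contact
form on $A\times S^1$. Suppose its dividing set $\Gamma$ is transverse to
$\partial A$ and contains at most one circle, and no contractible one. Then $A$
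embeds in $T^2$ in such a way that $\ker\alpha$ extends to an invariant contact
structure on $T^2\times S^1$ isotopic to $\zeta$. If $\Gamma$ contains a
crossing arc, the image of $A$ can be taken inside a disc.
\end{lemma}

\begin{proof}
Let $\Gamma_\zeta=\{\sin x=0\}\subset T^2$. We first embed $A$ in $T^2$,
preserving orientation, so that $A\cap\Gamma_\zeta=\Gamma$ and $\Gamma_\zeta$
meets every component of $T^2\setminus A$. It is enough to do this after
enlarging the pair $(A,\Gamma)$ by collars.

Each boundary circle carries an even number of endpoints of $\Gamma$. If it
carries at least four, take three consecutive ones. Two adjacent ones among them
belong to different arcs. Attach a collar in which these two are joined and all
the others continue straight. This creates no circle. It also preserves a given
crossing arc, if we choose the three endpoints off that arc. Repeating, we may
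assume that each boundary circle carries at most two endpoints. There are three
cases.
\begin{itemize}
\item $A$ is a disc. Take a small disc in $T^2$, centred on $\Gamma_\zeta$ or
disjoint from it.
\item $\Gamma$ consists of two crossing arcs. Take a small round annulus centred
at a point of $\Gamma_\zeta$.
\item $A$ is an annulus with at most one boundary-parallel arc on each side and
no crossing arc. Start with the band $\{|x|\le1\}$ if $\Gamma$ contains a
circle, and with $\{1\le x\le2\}$ if not. For each arc, push a thin finger from
the corresponding side across the next circle of $\Gamma_\zeta$, using different
values of $y$ for the two sides.
\end{itemize}
After translating by $x\mapsto x+\pi$ if necessary, and multiplying $\alpha$ by
a positive function, we have $u=\sin x$ on $A$. Lemma~\ref{extend} extends
$\alpha$ to $T^3$ with $u=\sin x$ everywhere. Its kernel is then isotopic to
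$\zeta$.
\end{proof}

\section{The vanishing}

Let $D\subset\R^2$ be a large round disc centred at the origin. In its left half
$\{x<0\}$ choose two points $p_1,p_2$, far from each other and from the boundary
of this half. Let $(r_i,\varphi_i)$ be polar coordinates at $p_i$, and put
\[
D_i=\{r_i<\tfrac12\},\qquad C_i=\{r_i=3\},\qquad P=D\setminus(D_1\cup D_2).
\]
Let $a$ be the vertical diameter, and let $C_0$ be a simple closed curve in the
left half enclosing $C_1$ and $C_2$. For $i=1,2$, let $a_i$ be an arc that
agrees with $a$ near $\partial D$ and has $C_i$ on its right and $C_{3-i}$ on
its left. Consider the three dividing sets of Figure~\ref{fig}:
\[
\Gamma_0=a\cup C_0\cup C_1\cup C_2,\qquad
\Gamma_1=a_1\cup C_1,\qquad \Gamma_2=a_2\cup C_2 .
\]

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.05]
\fill[gray!25] (0,-1.6) arc (-90:90:1.6) -- cycle;
\filldraw[fill=gray!25,very thick] (-.75,0) ellipse (.52 and 1);
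\filldraw[fill=white,very thick] (-.75,.45) circle (.28);
\filldraw[fill=white,very thick] (-.75,-.45) circle (.28);
\draw[very thick] (0,-1.6)--(0,1.6);
\foreach \s/\e in {4/1,8/-1}{
 \begin{scope}[xshift=\s cm,yscale=\e]
 \fill[gray!25] (0,1.6)--(0,.88)--(-.75,.88) arc (90:270:.43)
    --(0,.02)--(0,-1.6) arc (-90:90:1.6);
 \draw[very thick] (0,1.6)--(0,.88)--(-.75,.88) arc (90:270:.43)
    --(0,.02)--(0,-1.6);
 \filldraw[fill=white,very thick] (-.75,.45) circle (.28);
 \end{scope}}
\foreach \s/\n in {0/0,4/1,8/2}{
 \draw (\s,0) circle (1.6);
 \node at (\s-.75,.45) {\scriptsize $p_1$};
 \node at (\s-.75,-.45) {\scriptsize $p_2$};
 \node at (\s,-1.95) {$\Gamma_{\n}$};}
\end{tikzpicture}
\caption{The three dividing sets in $D$. The region $\{u\ge0\}$ is shaded.}
\label{fig}
\end{figure}

By Lemma~\ref{extend} there are invariant contact forms
$\alpha_0,\alpha_1,\alpha_2$ on $D\times S^1$ with these dividing sets, all
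three equal to
\[
x\,d\theta-dy\ \text{ near }\partial D,\qquad
-(d\theta+r_i^2\,d\varphi_i)\ \text{ on }\{r_i\le2\},\quad i=1,2 .
\]
Let $N\subset P\times S^1$ be the region bounded by $T_0=\partial D\times S^1$
and the two tori
\[
T_i=\{r_i^2=1+\tfrac12\sin\psi_i\},\qquad \psi_i=\theta+\varphi_i .
\]
The three forms agree near $\partial N$ and outside $N$. Put
$\sigma_k=\ker\alpha_k|_N$.

The boundary of $N$ is convex. The contact vector field
$x\partial_x+y\partial_y$ is transverse to $T_0$, with dividing set the two
fibres $\{y=0\}$. For $i=1,2$, the characteristic foliation of $T_i$ is
$d\psi_i+\frac12\sin\psi_i\,d\varphi_i=0$. It is Morse--Smale with two closed
leaves, so $T_i$ is convex with two dividing curves parallel to
$\{\psi_i=0\}$. Let $\gamma$ be the union of the six dividing curves.

\begin{lemma}\label{rank}
Every Spin$^c$ summand of $\SFH(-N,-\gamma)$ is generated by at most two
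elements.
\end{lemma}

\begin{proof}
View $D\times S^1$ as the exterior of an unknot $L_0\subset S^3$. The fibres
$L_i=\{p_i\}\times S^1$ are two meridians of $L_0$, so $L_0\cup L_1\cup L_2$ is
the connected sum of two Hopf links. The shear
$\theta\mapsto\theta+\varphi_1+\varphi_2$ preserves the fibres and makes the
sutures on $T_1$ and $T_2$ horizontal up to isotopy. Thus $(N,\gamma)$ is the
exterior of this link with two meridional sutures on each torus. So is
$(-N,-\gamma)$, since the unoriented link is isotopic to its mirror image.

We count generators in the usual diagram (see \cite{OSlinks,Juhasz} for link
diagrams). The Hopf link is given by two ellipses in $S^2$ meeting in four
points. They cut $S^2$ into two quadrilaterals and four bigons. Each bigon
contains a basepoint, and opposite bigons belong to the same link component.
Take the connected sum of two copies at one basepoint of each, discard these two
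basepoints, and remove discs around the other six. A periodic domain is zero on
all the former bigons and has opposite multiplicities on the two quadrilaterals
of each copy. So the diagram is admissible.

A generator consists of one intersection point from each copy. The Spin$^c$
gradings of the two corners of a bigon differ by the meridian of the
corresponding component. Write $t_k$ for the meridian of $L_k$ in
$H_1(N)\cong\Z^3$, multiplicatively. Up to a shift, the four points of the $i$th
copy have gradings $1,t_0,t_i,t_0t_i$. The numbers of generators in the Spin$^c$
structures are therefore the coefficients of
\[
(1+t_0)^2(1+t_1)(1+t_2).
\]
These are at most $2$, and a subquotient of $\Z^2$ is generated by at most two
elements.
\end{proof}

\begin{prop}\label{vanish}
We have $c(\sigma_0)=0$. Hence, by \textup{(E)}, every closed contact manifold
containing $(N,\sigma_0)$ has vanishing invariant over $\Z$.
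\end{prop}

\begin{proof}
\emph{The three classes $c(\sigma_k)$ lie in one summand $G$.} The coefficients
of $\alpha_k$ in the coframe $(dx,dy,d\theta)$ define a map $P\to S^2$. The
preimages of the north pole are the zeros in $R_+=\{u\ge0\}$ of the vector field
$X$ given by $\iota_X(dx\wedge dy)=\beta$. By \eqref{contact}, $X$ points out of
$R_+$ along $\Gamma_k$. Along the arc $R_+\cap\partial D$ it equals
$-\partial_x$ and points inward. By Poincar\'e--Hopf, the signed number of
preimages is $\chi(R_+)-1$. Now $R_+$ is a disc and a pair of pants for $k=0$,
and an annulus for $k=1,2$. So $\chi(R_+)=0$ in each case. By Hopf's degree
theorem, the three maps are homotopic relative to the collar of $\partial P$ on
which they were prescribed. The claim follows from (D).

\emph{Two fillings.} Let $\{i,j\}=\{1,2\}$, and let $A_i=D\setminus D_i$ be the
annulus obtained from $P$ by filling the hole $D_j$. On $A_i$, the dividing set
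$\Gamma_i$ consists of an arc and the core circle $C_i$. By Lemma~\ref{embed},
$A_i$ embeds in $T^2$ and $\ker\alpha_i$ extends to an invariant structure on
$T^3$ isotopic to $\zeta$. Let $\eta_i$ be the part of this structure outside
$N$, and put $\Phi_i=\Phi_{\eta_i}$.

The structures $\sigma_0\cup\eta_i$ and $\sigma_j\cup\eta_i$ are also invariant.
Their dividing sets contain $C_j$, which bounds a disc in $A_i\subset T^2$. By
(A), both are overtwisted. So (C), (D) and (E) give the following values.
\[
\begin{array}{c|ccc}
 & c(\sigma_0) & c(\sigma_1) & c(\sigma_2)\\ \hline
\Phi_1 & 0 & \pm c(\zeta) & 0\\
\Phi_2 & 0 & 0 & \pm c(\zeta)
\end{array}
\]
Lemma~\ref{rank} gives a surjection $\Z^2\to G$. By the last two columns, its
composition with $(\Phi_1,\Phi_2)$ has image of rank two, and is therefore
injective. Hence $(\Phi_1,\Phi_2)$ is injective on $G$. The first column now
gives $c(\sigma_0)=0$.
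\end{proof}

\section{Proof of the theorem}

Let $\pi:V\to B$ be the Seifert fibration, with $B$ of genus $g\ge3$.

\paragraph{Construction and vanishing.}
Cut $B$ along four disjoint circles $\Gamma=C_0\cup C_1\cup C_2\cup C_3$ into
three pieces:
\begin{itemize}
\item a pair of pants $\Pi$ bounded by $C_0,C_1,C_2$;
\item a four-holed sphere $Q$ bounded by $C_0,C_1,C_2,C_3$;
\item a surface $R$ of genus $g-2\ge1$, bounded by $C_3$ and containing all the
cone points.
\end{itemize}
Enlarge $\Pi$ by a collar, and push a finger from the collar of $C_0$ through
$Q$ and across $C_3$. The result, with the part of $\Gamma$ that it contains, is
a copy of $(P,\Gamma_0)$. Its complement is connected and meets $C_3$.

Put the form $\alpha_0$ on $\pi^{-1}(P)=P\times S^1$. An exceptional fibre has a
neighbourhood $(D^2\times S^1)/\Z_p$, with $\Z_p$ acting by rotations; put the
form $d\theta+r^2d\varphi$ there. Extend $u$ to $B$ with regular zero set
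$\Gamma$, positive inside $\Pi$ and $R$ and negative inside $Q$.
Lemma~\ref{extend} gives an invariant contact structure $\xi$ on $V$ with
dividing set $\Gamma$. It contains $(N,\sigma_0)$, so $c(\xi)=0$ by
Proposition~\ref{vanish}.

The curve $C_1$ is nonseparating. Let $\tau$ be the Dehn twist about a curve
that meets $C_1$ transversely once and avoids the cone points. It lifts to a
diffeomorphism $F$ of $V$, equal to $\tau\times\mathrm{id}$ over the twisting
annulus. Our examples are
\[
\xi_n=F^n_*\xi,\qquad n\in\Z,
\]
the invariant contact structures with dividing sets $\tau^n(\Gamma)$. They are
all contactomorphic to $\xi$. It remains to show that $\xi$ is universally tight
and torsion free, and that $\xi_n$ is not isotopic to $\xi$ for $n\ne0$.
Applying powers of $F$ then shows that the $\xi_n$ are pairwise non-isotopic.

\paragraph{Covers.}
Each of $\Pi,Q,R$ has negative orbifold Euler characteristic. So we can write
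$B=\HH^2/\Lambda$, with $\Lambda$ a cocompact Fuchsian group, in such a way that
$\Gamma$ is geodesic \cite{Thurston}. There is an exact sequence
$1\to\Z\to\pi_1(V)\to\Lambda\to1$ \cite{Scott}.

Let $H\subset\Lambda$ be trivial or infinite cyclic. Its preimage in $\pi_1(V)$
defines a cover $V_H\to V$, which is a principal circle bundle over the plane or
open annulus $S_H=\HH^2/H$. Thus $V_H\cong S_H\times S^1$. The lift of $\xi$ is
invariant, and its dividing set consists of disjoint complete geodesics. The
plane has no closed geodesic, and the annulus has only its core. Therefore
\emph{$S_H$ is exhausted by compact discs or annuli $A$ to which
Lemma~\ref{embed} applies}, for any trivialization of $V_H$.

\paragraph{Universal tightness.}
Take $H$ trivial. An overtwisted disc in the universal cover $\HH^2\times\R$
would lie in some $A\times\R$. By Lemma~\ref{embed}, this embeds in the cover
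$T^2\times\R$ of the standard torus, which is tight by (C).

\paragraph{No torsion.}
Suppose that $(V,\xi)$ contains a torsion layer. Its tori $T^2\times\{z\}$ are
isotopic to each other, and their linear characteristic foliations take every
slope. If they were compressible, one of them would have a leaf bounding a
compressing disc, contradicting (B). So, by the loop theorem, the fundamental
group $\Z^2$ of the layer injects into $\pi_1(V)$. Its image $H$ in $\Lambda$ is
infinite and abelian, hence infinite cyclic. The layer lifts to $V_H$, where it
lies in some $A\times S^1$. By Lemma~\ref{embed} it embeds in the standard
torus, contradicting (C).

\paragraph{Non-isotopy.}
Let $n\neq0$. The torus over the circle $\{r_1=1\}\subset P$ has characteristic
foliation $d\theta+d\varphi_1=0$ for $\xi$. Put $b=\tau^n(\{r_1=1\})$ and
$T=\pi^{-1}(b)$. For $\xi_n$, the torus $T$ thus has a nonsingular
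characteristic foliation whose leaves are sections over $b$. Suppose that $\xi_n$
is isotopic to $\xi$. Then $T$, with this foliation, is isotopic to a torus $T'$
with its characteristic foliation for $\xi$.

The circle $\{r_1=1\}$ is parallel to $C_1$, so $b$ has algebraic intersection
number $\pm n\neq0$ with $C_1$. Hence $b$ generates an infinite cyclic subgroup
$H\subset\Lambda$, and the closed geodesic homotopic to $b$ crosses $C_1$. In
$S_H$, some lift of $C_1$ therefore crosses the core, and so runs from one end
to the other.

Lift $b$ to a circle $\hat b\subset S_H$, and lift the isotopy from $T$ to $T'$
to $V_H$, starting at the torus over $\hat b$. Trivialize $V_H$ so that
$\hat b\times\{0\}$ is a leaf of this torus. Choose $A$ so large that
$A\times S^1$ contains the lifted isotopy. The dividing set of $A$ has a crossing
arc, so Lemma~\ref{embed} embeds $A\times S^1$ in a tight $T^2\times S^1$ with
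$A$ inside a disc. Then $\hat b$ bounds a disc in $T^2$, and the leaf
$\hat b\times\{0\}$ bounds a compressing disc for $\hat b\times S^1$. By isotopy
extension, a leaf of the lift of $T'$ also bounds a compressing disc. This
contradicts (B), and the theorem is proved. \qed

\end{document}
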